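\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Theorem}
\renewcommand{\theMtheorem}{\Alph{Mtheorem}}
\newtheorem{Mcorollary}[Mtheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
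\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable linearizability of $X(1,1,1,1)$]{Stable linearizability of divisors of multidegree $(1,1,1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stably linearizable actions of finite groups on smooth divisors $X\subset(\PP^1)^4$ of multidegree $(1,1,1,1)$.

Cavenaghi, Katzarkov and Kontsevich showed that an involution exchanging the four factors in pairs is linearizable neither on $X$ nor on $X\times\PP^1$. We prove that it becomes linearizable on some $X\times\PP^m$ exactly when two explicit elliptic curves are related by an isogeny matching their points of order two. This happens on a dense countable union of divisors in the parameter space.
\end{abstract}

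\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a smooth complex projective variety $X$. The action is \emph{linearizable} if $X$ is $G$-birational to $\PP(V)$ for a linear representation $V$ of $G$. It is \emph{stably linearizable} if $X\times\PP^m$ is linearizable for some $m$, where $G$ acts trivially on $\PP^m$. We refer to \cite{KT} for a survey.

In this paper $X\subset(\PP^1)^4$ is a smooth divisor of multidegree $(1,1,1,1)$. It is a rational Fano threefold, and its automorphisms permute the four factors. We write $\overline G\subset\mathcal S_4$ for the image of $G$. Following a conjecture of Kuznetsov and Prokhorov over nonclosed fields \cite{KP}, Cheltsov, Tschinkel and Zhang conjectured that the action is not linearizable when $\overline G$ is transitive \cite{CTZ}. Using equivariant Hodge atoms, Cavenaghi, Katzarkov and Kontsevich showed that already an involution acting as $(12)(34)$ is not linearizable, on $X$ or on $X\times\PP^1$ \cite[\S2.8]{CKK}.

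This leaves the products $X\times\PP^m$ with $m\ge2$. Specialization rules out stable linearizability for very general members of certain families \cite{CTZ}, but it decides nothing about a given $X$. We settle the question for every $X$ and every $G$.

\medskip

By Lemmas \ref{lem:normal} and \ref{lem:elements}, a pair $(X,\sigma)$ with $\sigma$ an involution acting as $(12)(34)$ can be written as
\begin{equation}\label{eq:X}
X_a=\Big\{\sum_{i=0}^3x_i^2=\sum_{i=0}^3y_i^2=\sum_{i=0}^3a_ix_iy_i=0\Big\}\subset\PP^3\times\PP^3,
\end{equation}
where the numbers $b_i=a_i^2$ are distinct and $\sigma$ changes the signs of $x_0$ and $y_0$. Put $P(t)=(t-b_1)(t-b_2)(t-b_3)$ and consider the elliptic curves
\[
C:\ z^2=P(t),\qquad E:\ w^2=(t-b_0)P(t),
\]
with origins at $t=\infty$ and $t=b_0$ respectively. The first is the fixed curve of $\sigma$. The second is the discriminant curve of a quadric bundle birational to $X$. The decisive condition is:
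\begin{equation}\label{eq:I}\tag{$\ast$}
\text{some isogeny $C\to E$ sends $(b_j,0)$ to $(b_j,0)$ for $j=1,2,3$.}
\end{equation}

\begin{Mtheorem}\label{thm:A}
The action of $\sigma$ on $X_a$ is stably linearizable if and only if \eqref{eq:I} holds.
\end{Mtheorem}

So the result of \cite{CKK} extends to all $m$ when \eqref{eq:I} fails, and only then. Both cases occur.

\begin{Mcorollary}\label{cor:B}
The parameters $a$ for which $\sigma$ is stably linearizable form a countable union of divisors, dense in the Euclidean topology. It contains $a=(0,1,6,15)$. It does not contain $a=(0,1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$.
\end{Mcorollary}

Together with \cite{CKK}, this gives involutions in the Cremona group of $\PP^3$ that are stably linearizable but not linearizable. For arbitrary groups the answer is as follows.

\begin{Mtheorem}\label{thm:C}
Let $G\subset\Aut(X)$ be a finite group that fixes none of the four factors. The action is stably linearizable if and only if $G\to\overline G$ is an isomorphism and, after renumbering the factors, the following two conditions hold.
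\begin{enumerate}
\item Either $\overline G=\langle(12)(34)\rangle$, or $\overline G=\langle(1324)\rangle$, or $\overline G=\langle(12),(34)\rangle$ with $X^G$ finite and nonempty.
\item The involution in $G$ acting as $(12)(34)$ satisfies \eqref{eq:I}.
\end{enumerate}
\end{Mtheorem}

The groups that fix a factor are easy to treat (Proposition \ref{prop:fixed}). A factorial cubic threefold with four nodes is equivariantly birational to a smooth $X$, with the nodes corresponding to the factors \cite{KP,CTZ}. Hence the classification covers these cubics as well. In particular, a group inducing $\mathcal S_4$ on the nodes is never stably linearizable, which strengthens the corresponding corollary in \cite{CKK}.

\medskip

The positive half of the classification comes from a criterion over nonclosed fields.

\begin{Mtheorem}\label{thm:D}
Let $K$ be a field of characteristic zero and $t\colon B\to\PP^1_K$ a double cover of genus one, \'etale along $\Sigma=t^{-1}(\infty)$. Let $A$ be a quaternion algebra over $K(B)$. Assume that:
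\begin{enumerate}
\item[(a)] the ramification divisor $R$ of $A$ is $\Sigma$, or $\Sigma+p$ with $p\in B(K)$;
\item[(b)] $A$ splits along a reduced fiber $D_0=t^{-1}(t_0)$, $t_0\in K$, disjoint from $R$;
\item[(c)] $A$ is split by a finite cover $\pi\colon\widetilde B\to B$ such that the class of the generic point $\eta\in B(K(B))$ lies in $\pi_*\mathrm{Pic}(\widetilde B_{K(B)})$.
\end{enumerate}
Let $Y$ be a threefold over $\PP^1_K$ whose generic fiber is the Weil restriction, from $K(B)$ to $K(t)$, of the conic of $A$. Then $Y$ is stably rational over $K$.
\end{Mtheorem}

The closest precedent for \eqref{eq:I} is due to Colliot-Th\'el\`ene and Pirutka \cite{CP}. They use complex multiplication on the discriminant curve to prove that certain real quadric bundles are universally $\mathrm{CH}_0$-trivial. Our proof that \eqref{eq:I} is necessary uses the description of zero-cycles by norms, as in \cite{CS,CP}. The invariants of Section \ref{sec:top} are in the spirit of the strong coniveau of Benoist and Ottem \cite{BO} and of its equivariant version in \cite{KT}.

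The stable rationality constructions of \cite{BCSS,TZ} use universal torsors, and they lead to families of threefolds in which stable rationality varies \cite{HKT,TZ}. Our construction uses the isotropic sections of a Pfister form over $B$ instead. Its use of Hecke modifications is reminiscent of \cite{KS}. We do not determine the least $m$ for which $X\times\PP^m$ is linearizable. No proof below depends on the theory of atoms.

\subsection*{Conventions}
We use equivariant weak factorization and the following standard facts \cite{DR,KT}. Stable linearizability passes to subgroups, and for abelian groups it implies the existence of a fixed point. Every twist of a stably linearizable variety by a $G$-torsor over a field containing $\C$ is stably rational. Conversely, let $V$ be a faithful representation and $K=\C(V)^G$. If the twist of $X$ by $\C(V)/K$ is stably rational over $K$, then $X$ is stably linearizable, by the no-name lemma.

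\section{The geometry of $X(1,1,1,1)$}

Projection to three of the factors is the blowup of $(\PP^1)^3$ along a curve $E'$ of genus one. Hence $\rH^*(X,\Z)$ is torsion free and $\rH^3(X,\Z)\cong\rH^1(E',\Z)$. The four maps to $\PP^1$ give a basis of $\rH^2(X,\Z)$ that spans the nef cone. So automorphisms of $X$ permute this basis and extend to $(\PP^1)^4$.

\subsection{Normal form and automorphisms}

\begin{lemma}\label{lem:normal}
Embed the first two factors and the last two factors as quadrics in $\PP^3$. In suitable coordinates $X=X_a$, with distinct $b_i$. Conversely, every such $X_a$ is smooth.
\end{lemma}

\begin{proof}
The equation of $X$ is given by a linear map $f$ between two quadratic spaces of dimension four. Let $f^*$ be its adjoint. A pair of isotropic vectors $(x,y)$ is a singular point exactly when $fx\in\C y$ and $f^*y\in\C x$. Such a pair exists if and only if $f^*f$ has an isotropic eigenvector $x$. Indeed, take $y=fx$ if $fx\ne0$. If $fx=0$, then $(f^*)^{-1}(\C x)$ has dimension at least two and contains an isotropic vector.

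A self-adjoint operator has no isotropic eigenvector exactly when its eigenvalues are distinct. In that case take an orthonormal eigenbasis $e_i$ of $f^*f$, with eigenvalues $b_i$. The vectors $fe_i$ are orthogonal, with squares $b_i$, of which at most one is zero. Hence $fe_i=a_ie_i'$ for an orthonormal basis $e_i'$.
\end{proof}

Write $q(x)=\sum x_i^2$ and $h(x,y)=\sum a_ix_iy_i$. Let $\Aut'(X)$ be the preimage of the centralizer of $(12)(34)$. It is generated by the swap $\varsigma(x,y)=(y,x)$ and by the pairs $(g,g')\in\mathrm O_4\times\mathrm O_4$ with $h(gx,g'y)=c\,h(x,y)$ for some $c$. Such a pair acts as $(12)(34)$ if and only if $\det g=\det g'=-1$.

Setting $\chi(g,g')=c^2$ and $\chi(\varsigma)=1$ defines a character of $\Aut'(X)$. Both $g$ and $g'$ conjugate $\mathrm{diag}(b_i)$ into its multiple by $\chi$. So multiplication by $\chi$ permutes the $b_i$, and $g,g'$ are signed permutation matrices for this permutation.

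Let $\epsilon_i$ change the signs of $x_i$ and $y_i$, and put
\[
N=\langle\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3,\varsigma\rangle\cong(\Z/2)^4 .
\]
Its image in $\mathcal S_4$ is the normal four-group $V_4$. For a pair in $\ker\chi$ we normalize $c=1$. Then $g,g'$ are diagonal and agree at every index $i$ with $a_i\ne0$. Thus $N=\ker\chi$ if all $a_i\neq0$, and $N$ has index two in $\ker\chi$ otherwise.

\begin{lemma}\label{lem:elements}
\begin{enumerate}
\item If $\gamma$ has $2$-power order and acts as $(12)(34)$, then $\gamma=\epsilon_i$ for some $i$, or $\gamma^2=\epsilon_i\epsilon_j$ for some $i\ne j$.
\item The group $N$ acts trivially on $\rH^3(X,\Z)$.
\item For $i\ne j$, the element $\epsilon_i\epsilon_j$ has eight fixed points. No larger subgroup of $N$ containing it has a fixed point.
\item If $\gamma\in\Aut'(X)$ commutes with $\epsilon_0$ and $\chi(\gamma)\ne1$, then $\chi(\gamma)$ has order three, $b_0=0$, and $\{b_1,b_2,b_3\}$ is proportional to $\{1,\omega,\omega^2\}$.
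\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\chi(\gamma)=1$, then $g,g'$ agree at three indices and have determinant $-1$. So they are equal and $\gamma=\epsilon_i$. Otherwise $\chi(\gamma)$ has even order and acts freely on the nonzero $b_i$, so all $b_i\ne0$. Taking determinants gives $c^4=1$, hence $\chi(\gamma)=-1$. Then $g$ consists of two antidiagonal $2\times2$ blocks with opposite determinants. Their squares are opposite scalars. As $\gamma^2\in\ker\chi=N$, we get $\gamma^2=\epsilon_i\epsilon_j$.

(2) The fixed locus of $\epsilon_i$ is a smooth curve of bidegree $(2,2)$ in the product of the conics $x_i=0$ and $y_i=0$. The fixed locus of $\varsigma$ is a smooth intersection of two quadrics. Both have Euler characteristic $0$, and both involutions have trace $0$ on $\rH^2$ and $\rH^4$. By the Lefschetz formula, their trace on $\rH^3$ is $2$.

(3) The element $\epsilon_0\epsilon_1$ fixes four points on each quadric, namely $(1,\pm i,0,0)$ and $(0,0,1,\pm i)$. Since $a_0\ne\pm a_1$ and $a_2\neq\pm a_3$, a pair of them lies on $X$ exactly when the two points are of different kinds. The group $N/\langle\epsilon_0\epsilon_1\rangle$ has order eight and permutes these eight pairs transitively, hence freely.

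(4) The permutation attached to $\gamma$ fixes the index $0$. So $b_0=0$, and $\chi(\gamma)$ acts freely on $\{b_1,b_2,b_3\}$.
\end{proof}

From now on $\sigma=\epsilon_0$. Let $G=\langle\sigma,\gamma\rangle\subset\ker\chi$ have order four, with $\gamma\notin N$. Then some $a_j$ vanishes, and $\gamma$ is $(g,g')$ or $(g,g')\varsigma$, where $g,g'$ differ exactly at the index $j$. In the second case $\gamma^2=\epsilon_j$, so $j=0$. This leaves three types.

\smallskip
\noindent\textbf{Type I:} $\gamma=(g,g')$ and $j\ne0$. Here $\overline G=\langle(12),(34)\rangle$. The set $X^G$ is finite, because $\gamma$ acts nontrivially on one of the two conics dominated by $X^\sigma$.

\smallskip
\noindent\textbf{Type II:} $\gamma=(g,g')\varsigma$ and $j=0$. Here $\overline G=\langle(1324)\rangle$.

\smallskip
\noindent\textbf{Type III:} $\gamma=(g,g')$ and $j=0$. Here $\overline G=\langle(12),(34)\rangle$. If the signs of $g$ at the indices $1,2,3$ are equal, then $X^G$ is the curve $X^\sigma$. Otherwise $X^G=\emptyset$. Indeed, for the signs $(+,+,-)$ a fixed point would have $x,y\in\{(0,1,\pm i,0)\}$, and $h\ne0$ there.

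\subsection{A quadric surface bundle}\label{sec:bundle}

Let $G$ be $\langle\sigma\rangle$ or one of the three types, and suppose that $G$ fixes a point $(u,v)\in X$. On $\C^8$ consider the forms
\[
\Phi_t(x,y)=q(x)+t\,q(y)-2h(x,y),\qquad \det\Phi_t=(t-b_0)P(t).
\]
The plane $\Pi=\langle(u,0),(0,v)\rangle$ is isotropic for all of them. The radical of $\Phi_{b_i}$ is spanned by $(a_ie_i,e_i)\notin\Pi$. Hence the forms induced on $\Pi^\perp/\Pi$ define a quadric surface bundle $\cQ\to\mathbb A^1$, with fibers of corank at most one and discriminant curve $E$.

We let the pairs $(g,g')$ act linearly on $\C^8$, and we let $\varsigma$ act by the similitude $(x,y)\mapsto(ty,x)$. Then $G$ acts on the fibers of $\cQ$. For Type II we must exclude the fiber over $t=0=b_0$.

\begin{proposition}\label{prop:bundle}
The threefold $X$ is $G$-birational to $\cQ$. The generic fiber of $\cQ$ is given by $q_+\perp q_-$, where $\sigma$ acts by $\pm1$ on the space of $q_\pm$ and
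\[
q_+\cong\langle1,-P(t)\rangle,\qquad q_-\cong\langle1,-(t-b_0)\rangle .
\]
Unless $G$ is of Type III, it fixes pointwise the bisection formed by the isotropic lines of $q_-$.
\end{proposition}

\begin{proof}
The equations of $\Pi^\perp$ are $q(u,x)=h(u,y)$ and $t\,q(v,y)=h(x,v)$. For a general point of $X$, the first equation fixes the relative scale of $x$ and $y$, and the second determines $t$. This gives a point of $\cQ$. Conversely, a general isotropic class in $\Pi^\perp/\Pi$ has a unique representative with $q(x)=q(y)=0$, and then $h(x,y)=0$. The two maps are mutually inverse, and the second is visibly equivariant.

Since $u_0=v_0=0$, we have $q_-=x_0^2+ty_0^2-2a_0x_0y_0$. So $q_-$ has determinant $t-b_0$ and $q_+$ has determinant $P$. A binary form over $\C(t)$ is determined by its determinant. For Type I, the element $\gamma$ is a scalar on $(x_0,y_0)$. For Type II, it sends $(x_0,y_0)$ to $\pm(ty_0,-x_0)$, and this fixes both lines $x_0^2+ty_0^2=0$.
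\end{proof}

This map identifies $X^\sigma$ birationally with the bisection $q_+=0$, that is, with $C$.

\subsection{A curve of genus two}

Let $\widetilde E$ be the curve $z^2=P(r^2+b_0)$, and let $J$ be its Jacobian. With $t=r^2+b_0$ and $w=rz$ we get ramified double covers $\pi\colon\widetilde E\to E$ and $\varpi\colon\widetilde E\to C$. Let $\theta$ be the involution of $\pi$. The homomorphism $\pi^*\colon E\to J$ is injective, and
\[
\pi_*\pi^*=2,\qquad\pi_*\varpi^*=0,\qquad\pi^*\pi_*=1+\theta .
\]
Let $\iota\colon C[2]\to E[2]$ send $(b_j,0)$ to $(b_j,0)$. These two points have the same preimage in $\widetilde E$. Taking differences of such points, we see that $\varpi^*=\pi^*\iota$ on $C[2]$.

\begin{lemma}\label{lem:genus2}
\begin{enumerate}
\item If a homomorphism $\psi\colon C\to J$ satisfies $(1-\theta)\psi=\varpi^*$, then \eqref{eq:I} holds.
\item If \eqref{eq:I} holds, then $\pi_*\colon J\to E$ has a section which is a homomorphism.
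\item If $b_0=0$ and $P=t^3-1$, then \eqref{eq:I} fails.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\phi=\pi_*\psi$. Then $2\psi=\pi^*\phi+\varpi^*$. On $C[2]$ this gives $\pi^*\phi=\pi^*\iota$, so $\phi$ restricts to $\iota$.

(2) An isogeny $\phi$ as in \eqref{eq:I} has odd degree, so its dual $\hat\phi$ restricts to $\iota^{-1}$. Hence $\pi^*+\varpi^*\hat\phi$ kills $E[2]$, and it equals $2\psi$ for some $\psi\colon E\to J$. Applying $\pi_*$ gives $\pi_*\psi=1$.

(3) The substitution $t\mapsto1/t$ identifies $E$ with $C$ and turns $\iota$ into a transposition of the three points of order two. No element of $\mathrm{End}(C)=\Z[\omega]$ acts in this way.
\end{proof}

\section{Obstructions to stable linearizability}

We first exclude two groups of order four by topological arguments. We then show that \eqref{eq:I} is necessary, and exclude Type III.

\subsection{Two invariants from equivariant cohomology}\label{sec:top}

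Let $\widetilde W$ be the blowup of a smooth projective $G$-variety $W$ in a smooth invariant center $Z$. For every $G$-lattice $M$, Borel equivariant cohomology satisfies
\begin{equation}\label{eq:blowup}
\rH^3_G(\widetilde W,M)=\rH^3_G(W,M)\oplus\rH^1_G(Z,M).
\end{equation}
The second summand is pushed forward from the exceptional divisor, and the decomposition is compatible with restriction to subgroups. The same formula holds for $W\times\PP^m$ with $Z=W$, the second summand being multiplied by the hyperplane class.

\begin{proposition}\label{prop:V4}
If $G\subset N$ maps isomorphically onto $V_4$, then its action on $X$ is not stably linearizable.
\end{proposition}

\begin{proof}
Consider the following property of $W$: for each $\xi\in\rH^3_G(W,\Z)$, the restriction $\xi|_x\in\rH^3(G,\Z)$ is independent of $x\in W^G$. Since $\rH^1(G,\Z)=0$, the second summand of \eqref{eq:blowup} restricts to zero at every fixed point. Since $G$ is abelian, $\widetilde W^G\to W^G$ is surjective. So the property is a stable birational invariant. It holds for $\PP(V)$, because $\rH^3_G(\PP(V),\Z)=\rH^3(G,\Z)$.

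Write $G=\langle\epsilon_i,\varsigma\nu\rangle$, with $\nu$ a sign change. Then $X^G=\{y=\nu x,\ x_i=0\}$ consists of four points. The $G$-modules $\rH^2(X,\Z)$ and $\rH^4(X,\Z)$ are free, $\rH^3(X,\Z)$ is trivial, and $X^G\ne\emptyset$. By the Leray spectral sequence, a basis of $\rH^3(X,\Z)$ lifts to classes $\xi_1,\xi_2\in\rH^3_G(X,\Z)$.

Now reduce modulo $2$, and consider modules over the polynomial ring $\rH^*(G,\mathbb F_2)$. In the spectral sequence, rows $2$ and $4$ are torsion, and row $6$ has rank at most one. Rows $0$ and $3$ are generated by $1,\xi_1,\xi_2$. If $X$ had the property above, the image of $\rH_G^*(X,\mathbb F_2)$ in $\rH_G^*(X^G,\mathbb F_2)$ would have rank at most two. By the localization theorem \cite{Qu}, it has rank four.
\end{proof}

\begin{proposition}\label{prop:Z4}
Suppose that $\gamma$ acts as $(12)(34)$ and that $\tau=\gamma^2$ equals $\epsilon_i\epsilon_j$ with $i\ne j$. Then the action of $G=\langle\gamma\rangle$ on $X$ is not stably linearizable.
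\end{proposition}

\begin{proof}
Let $\Z_-$ be the sign module of $G$, and put
\[
I^n(W)=\{\xi\in\rH^n(W,\Z):\gamma\xi=-\xi\}\Big/\big((1-\gamma)\rH^n(W,\Z)^\tau+\mathrm{im}\,\rH^n_G(W,\Z_-)\big).
\]
We claim that $I^1(Z)=0$ for every smooth projective $G$-variety $Z$. We may assume that $G$ is transitive on the components. If $Z$ is connected, every anti-invariant class lifts to $\rH^1_G(Z,\Z_-)$, because $\rH^2(G,\Z_-)=0$. Otherwise $Z=Z'\sqcup\gamma Z'$ with $Z'$ stable under $\tau$, and an anti-invariant class $\xi$ equals $(1-\gamma)(\xi|_{Z'})$. This proves the claim. By \eqref{eq:blowup}, the group $I^3$ is a stable birational invariant. It vanishes for $\PP(V)$.

On the rank two lattice $\rH^3(X,\Z)$, the element $\gamma$ is symplectic with square $1$, so it is $\pm1$. The set $X^\gamma$ is finite by Lemma \ref{lem:elements}(3), and nonempty by the holomorphic Lefschetz formula. Its cardinality is $2-\mathrm{tr}(\gamma|\rH^3)$, so $\gamma$ acts as $-1$.

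The blowup $X\to(\PP^1)^3$ is $\tau$-equivariant. By Lemma \ref{lem:elements}(2) and (3), $\tau$ acts on its center $E'$ as a nonzero translation. By \eqref{eq:blowup}, the image of $\rH^3_{\langle\tau\rangle}(X,\Z)$ in $\rH^3(X,\Z)$ is therefore the subgroup $\rH^1(E'/\tau,\Z)$ of index two. This subgroup contains both $2\rH^3(X,\Z)$ and the image of $\rH^3_G(X,\Z_-)$. Hence $I^3(X)\ne0$.
\end{proof}

\subsection{Zero-cycles and norms}

The next lemma is the elementary part of the description of zero-cycles in \cite{CS}.

\begin{lemma}\label{lem:norm}
Let a quadric bundle over an open subset of $\mathbb A^1_F$ have smooth fibers, generic form $\varphi$, and stably rational total space. If the fibers over $t',t_0\in F$ have $F$-points, then $c(t-t')/(t-t_0)$ is a product of values of $\varphi$ over $F(t)$, for some $c\in F^\times$.
\end{lemma}

\begin{proof}
On a smooth projective model over $\PP^1$, the difference of the two points is a sum $\sum\dv(g_i)$, with $g_i$ functions on curves $Z_i$. Push this equality forward to $\PP^1$. It shows that $(t-t')/(t-t_0)$ is, up to a constant, the product of the norms $\Nm_{F(Z_i)/F(t)}(g_i)$ over the horizontal $Z_i$. Over $F(Z_i)$ the form $\varphi$ is isotropic, so it represents $g_i$. Now apply Knebusch's norm principle \cite[VII.5.1]{La}: the norm of a value of $\varphi$ is a product of values of $\varphi$.
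\end{proof}

\begin{proposition}\label{prop:necessary}
\begin{enumerate}
\item If $\sigma$ is stably linearizable, then \eqref{eq:I} holds.
\item Actions of Type III are not stably linearizable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=\C(C)$. Let $e\in C(k)$ be the generic point, and let $e_0\in C(\C)$ be a general point. Denote their $t$-coordinates by $t'$ and $t_0$. Then $q_+$ is isotropic over $k$ at $t'$ and at $t_0$.

(1) Twist $\cQ$ by $k(\sqrt d)/k(d)$, where $d$ is a variable, and apply Lemma \ref{lem:norm} to $\varphi=q_+\perp dq_-$. The forms $q_\pm$ are anisotropic over $k(t)$. So the lowest coefficient in $d$ of a nonzero value of $\varphi$ is a value of $q_+$ or of $q_-$ over $k(t)$. Such a value is a norm from $k(\widetilde E)$ to $k(E)$, because this extension is generated by $\sqrt P$ and also by $\sqrt{t-b_0}$. Taking lowest coefficients, we obtain
\[
c_0\,\frac{t-t'}{t-t_0}=\Nm_\pi(g),\qquad c_0\in k^\times,\quad g\in k(\widetilde E)^\times .
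\]
Therefore $\pi_*$ kills the divisor $\varpi^*(e-e_0)-\dv(g)$. Hence this divisor equals $(1-\theta)\Gamma$ for a divisor $\Gamma$ on $\widetilde E_k$. The class of $\Gamma$ is a morphism $C\to\mathrm{Pic}(\widetilde E)$, so it is a translate of a homomorphism $\psi\colon C\to J$. We have $(1-\theta)\psi=\varpi^*$, and Lemma \ref{lem:genus2}(1) applies.

(2) We may assume that $X^G\ne\emptyset$. Then $G$ changes the signs of $x_0$ and $y_0$ independently and fixes the other coordinates. Twisting over $k(d_1,d_2)$ gives $\varphi=q_+\perp\langle d_1,d_2t\rangle$. Suppose that the action is stably linearizable. Apply Lemma \ref{lem:norm} and take lowest coefficients, first in $d_2$ and then in $d_1$. We find that $c_0(t-t')/(t-t_0)$ is a power of $t$ times a norm from $k(t)(\sqrt P)$.

By Tsen's theorem $t$ and $t-t_0$ are such norms, so $c_0(t-t')$ is one as well. Its value at each root of $P$ is then a square in $k$. Thus $(t'-b_1)/(t'-b_2)$ is a square in $\C(C)$. This is impossible, because distinct points of $C$ are not linearly equivalent.
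\end{proof}

\section{A criterion for stable rationality}

In this section we prove Theorem \ref{thm:D}. We study the equation
\[
\Nrd(s)=f\cdot\Nrd(s'),
\]
where $s,s'$ are elements of $A$ with bounded poles and $f$ has degree one in $t$. If $s'$ is chosen first, the space of solutions is seen to be rational. If $f$ is chosen first, it is seen to be stably birational to $Y$. Tensor products with line bundles are written by juxtaposition, and $\cL=t^*\cO(1)$.

\subsection{Ideals in a maximal order}

Let $\cA\subset A$ be a maximal $\cO_B$-order. It is Azumaya outside $R$. Let $\cP\subset\cA$ be the ideal which is the radical along $R$ and the unit ideal elsewhere. We recall the local structure. At $x\in R$, the quotient $\cA/\cP$ is the quadratic field extension of $K(x)$ given by the residue $\partial_x[A]$, and $\Nrd$ reduces to its norm. The dual of $\cA$ under the reduced trace is $\cP^{-1}$. Consequently the discriminant of $\Nrd$ has divisor $2R$, and $\deg\cP^{-1}=\deg R$.

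Let $D\subset B\setminus R$ be a finite subscheme. Call a right or left ideal of $\cA|_D$ \emph{minimal} if it is a direct summand of rank two. Ideals of either kind are the $D$-points of the conic of $\cA$. An element of reduced norm zero which vanishes at no point of $D$ generates a minimal ideal.

We may therefore take for $Y$ the variety of pairs $y=(D,I)$. Here $D\ne D_0$ is a reduced fiber of $t$ disjoint from $R$, and $I$ is a minimal right ideal of $\cA|_D$. Let $\cI_y\subset\cA$ be the preimage of $I$. Near $D$, it is generated by any of its sections whose reduced norm has simple zeros on $D$. Let $\cI_y^{-1}\supset\cA$ be the inverse left ideal. By (b), we can also fix a right ideal $\cI_0$ of the same kind for $D_0$.

\begin{lemma}\label{lem:H1}
Either $Y$ is rational, or $\rH^1(\cI_y^{-1})=0$ for general $y$.
\end{lemma}

\begin{proof}
Let $H=\rH^0(\cP^{-1})$. By Riemann--Roch and duality, $\dim H=\deg R+h^0(\cA)$. The ring $\rH^0(\cA)$ is a division algebra, so it embeds into a residue field of $\cA/\cP$. Its elements are at most quadratic over $K$, so it is $K$ or a field $K(\sqrt d)$. In the second case $A=(d,g)$ for some function $g$. A point where $g$ has odd order either belongs to $R$ or has $\sqrt d$ in its residue field. Hence $\deg R$ is even in this case. In both cases $\dim H\le4$.

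Let $y=(D,I)$ be the generic point of $Y$, and suppose that $\rH^1(\cI_y^{-1})\ne0$. By duality there is a nonzero $\phi\in H\otimes K(Y)$ with $\phi|_D\in I$. The algebra $A$ is still ramified over $K(Y)$, so it is still a division algebra. Thus $\Nrd(\phi)$ is a nonzero section of $\cO(R)$ vanishing on $D$. Since $D\sim\Sigma$ and $\deg(R-\Sigma)\le1$, its divisor is $D+(R-\Sigma)$. So the line spanned by $\phi$ determines $D$, and $\phi|_D$ generates $I$. We obtain a generically injective rational map $Y\dashrightarrow\PP(H)$. It is birational, because $\dim Y=3$.
\end{proof}

From now on we shrink $Y$ and assume that $\rH^1(\cI_y^{-1})=0$ for all $y$.

\subsection{A reciprocity argument}

Let $S=\rH^0(\Sigma,\cA/\cP)$. This is a quadratic \'etale algebra over $K[\Sigma]$, with norm $\Nm$. Let $T$ be the $K$-variety of units $\mu$ of $S$ for which $\Nm(\mu)$ is a scalar. It is open in a quadric cone of rank four and contains the smooth point $1$. Hence $T$ is rational.

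Put $F=K(Y\times T)$. Let $(y,\mu)$ be the generic point, with $y=(D,I)$ and $D=t^{-1}(t')$, and set
\[
f=\Nm(\mu)\,\frac{t-t'}{t-t_0}\in F(B).
\]

\begin{lemma}\label{lem:reciprocity}
The function $f$ is a reduced norm from $A_{F(B)}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 12.2]{MS}, an element $f$ is a reduced norm from a quaternion algebra $A$ if and only if $[A]\cup(f)=0$ in degree three Galois cohomology modulo $2$. We check this vanishing over $\Omega=F(B)$.

By (c), there is a function $\xi$ on $B_\Omega$ with $\dv(\xi)=\eta-\pi_*\Gamma$. We may move $\Gamma$ away from $\pi^{-1}(R)$. If $R=\Sigma+p$, we scale $\xi$ so that $\xi(p)=1$. Pull $A$ and $f$ back along $B_\Omega\to B_F$, and consider
\[
[A]\cup(f)\cup(\xi)\in\rH^4(\Omega(B),\Z/2).
\]
By the reciprocity law, the corestrictions to $\Omega$ of its residues add up to zero. We compute the residue at each closed point $x$.

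If $x\in R$, it is $\partial_x[A]\cup(f(x))\cup(\xi(x))$. On $\Sigma$ this vanishes, because $f(x)=\Nm(\mu)$ is a norm from the extension defined by $\partial_x[A]$. At $p$ it vanishes because $\xi(p)=1$.

If $x\in D\cup D_0$, the residue is a multiple of $[A(x)]=0$.

At any other point it is $\mathrm{ord}_x(\xi)\,[A(x)]\cup(f(x))$. The multiplicity of $\pi_*\Gamma$ at $x$ is an integral combination of degrees of splitting fields of $A(x)$, so it kills $[A(x)]$. Hence only $\eta$ contributes, and its contribution is $[A]\cup(f)\in\rH^3(\Omega,\Z/2)$.
\end{proof}

\subsection{Isotropic sections}

\begin{lemma}\label{lem:surjective}
Let $\Lambda,\cW$ be vector bundles of rank four on a smooth projective curve. Let $\Lambda\otimes\cW\to\cN$ be a generically perfect pairing into a line bundle, of rank at least two at every point. If $\cM$ is a line bundle of large degree, then a general $w\in\rH^0(\cW\cM)$ induces a surjection $\rH^0(\Lambda\cM)\to\rH^0(\cN\cM^2)$.
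\end{lemma}

\begin{proof}
It suffices to find one such $w$ over the algebraic closure. Choose $\cM_0$ with $\cW\cM_0$ globally generated. By the rank condition, a general section $w_0$ of it gives a surjection $\Lambda\to\cN\cM_0$. Its kernel $\cK$ has rank three.

The image of $\cW\to\cK^\vee\cN$ contains $\cK^\vee\cN(-\Theta)$ for some effective divisor $\Theta$. For $\cM_1$ of large degree, $\cK^\vee\cN\cM_1(-\Theta)$ has a nowhere vanishing section, and this section lifts to $w_1\in\rH^0(\cW\cM_1)$. Thus $w_1$ maps $\cK$ onto $\cN_1=\cN\cM_1(-\Theta)$. We take $\cM_1$ so large that $\rH^1(\cN_1\cM_0)=0$.

For $\cM$ of large degree, choose $u_i\in\rH^0(\cM\cM_i^{-1})$ such that $\Xi=\dv(u_0)$ is disjoint from $\Theta$ and from $\dv(u_1)$. On global sections, the map $u_0w_0$ has kernel $\rH^0(\cK\cM)$ and cokernel $\rH^0(\cN\cM^2|_\Xi)$. The map $u_1w_1$ from this kernel to this cokernel factors as
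\[
\rH^0(\cK\cM)\to\rH^0(\cN_1\cM)\to\rH^0(\cN_1\cM|_\Xi)\cong\rH^0(\cN\cM^2|_\Xi).
\]
The first arrow is surjective because $\cM$ has large degree. The second is surjective because $\cN_1\cM(-\Xi)\cong\cN_1\cM_0$. Hence $w=u_0w_0+\varepsilon u_1w_1$ has the required property for a general scalar $\varepsilon$.
\end{proof}

On $B_F$ consider the rank eight bundle and the quadratic form
\[
\cV=\{(s,s')\in\cI_y\oplus\cI_0:\ s\equiv\mu s'\bmod\cP\text{ along }\Sigma\},\qquad Q(s,s')=\Nrd(s)-f\Nrd(s').
\]
The form takes values in $\cN=\cO(-D-\Sigma)$. Its discriminant is a unit outside $R$, and it has order $4$ at $p$. Along $\Sigma$ its order is $4+4-8=0$: the three terms come from the discriminant on $\cA\oplus\cA$, from passing to a sublattice of colength two, and from the twist by $-\Sigma$. In particular $Q$ has rank at least four on every fiber, so its zero cone there is irreducible of dimension seven.

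Fix $\cM=\cL^n$ with $n$ large. Let $\cZ$ be the variety of sections $v=(s,s')\in\rH^0(\cV\cM)$ with $Q(v)=0$ such that:
\begin{enumerate}
\item[(i)] the section $\Nrd(s')$ of $\cM^2(-D_0)$ has no zero on $R\cup D_0\cup D$;
\item[(ii)] the section $s$ of $\cI_y\cM$ has no zero outside $R$.
\end{enumerate}

\begin{lemma}\label{lem:sections}
The variety $\cZ$ has a nonempty open subset which is rational over $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reciprocity}, the form $Q$ is generically hyperbolic. Let $\Lambda\subset\cV$ be an isotropic subbundle of rank four, and put $\cW=\cV/\Lambda$. Up to a unit, the discriminant of $Q$ is the square of the determinant of the pairing $\Lambda\otimes\cW\to\cN$. So this pairing has rank at least two everywhere.

Apply Lemma \ref{lem:surjective} to $\Lambda\cL^{-1}$ and $\cN\cL^{-1}$. For $w$ in a dense open set $U\subset\rH^0(\cW\cM)$, the map $\rH^0(\Lambda\cM\cL^{-1})\to\rH^0(\cN\cM^2\cL^{-1})$ is surjective. As $n$ is large, it follows that $w\colon\Lambda\to\cN\cM$ is surjective and that its kernel $\cK_w$ satisfies $\rH^1(\cK_w\cM\cL^{-1})=0$. Hence $\rH^1(\cK_w\cM)=0$, and $\rH^0(\Lambda\cM)\to\rH^0(\cN\cM^2)$ is surjective too.

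Let $\cZ'$ be the set of isotropic sections $v$ whose image $w$ lies in $U$. For $\lambda\in\rH^0(\Lambda\cM)$ we have $Q(v+\lambda)=Q(v)+w(\lambda)$. So $\cZ'$ is a bundle of affine spaces over $U$, and it is rational.

It remains to check (i) and (ii) for a general $v\in\cZ'$. The tangent space of $\cZ'$ at $v$ is $\rH^0(v^\perp\cM)$, and $v^\perp$ is an extension of $\cW$ by $\cK_w$. Thus $\rH^1(v^\perp\cM\cL^{-1})=0$. Every geometric point $x$ lies in a member of $|\cL|$, so $v^\perp\cM$ is globally generated. Therefore evaluation at $x$ is a smooth map from $\cZ'$ to the cone $\{Q_x=0\}$.

The form $\Nrd(s')$ on the fiber at $x$ is nonzero and is not proportional to $Q_x$. This is clear outside $\Sigma$, and on $\Sigma$ the two forms have ranks $2$ and $8$. So $\Nrd(s')$ does not vanish identically on the cone, which gives (i). For $x\notin R$, the condition $s(x)=0$ has codimension at least three in the cone. Since $x$ moves in a curve, this gives (ii).
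\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

We construct a rational $K$-variety $Z$ and a morphism $Z\to Y\times T$ whose generic fiber is $\cZ$.

\smallskip
\noindent\textbf{Step 1: The rational variety.}
Let $W_0\subset\rH^0(\cI_0\cM)$ be the open set of those $s'$ for which $\Nrd(s')$, as a section of $\cM^2(-D_0)$, has no zero on $R\cup D_0$. Denote its divisor by $\Delta$. These divisors form a finite flat family over $W_0$.

Let $W_1\to W_0$ parametrize the minimal \emph{left} ideals of $\cA|_\Delta$. It is the Weil restriction of a smooth conic, so it is smooth with geometrically irreducible fibers. The generic $s'$ vanishes nowhere, so $s'|_\Delta$ generates such an ideal. The generic fiber of $W_1\to W_0$ is thus a Weil restriction of $\PP^1$. Hence $W_1$ is irreducible and rational.

For a point of $W_1$, let $\cJ\subset\cA$ be the preimage of the left ideal. Over the open set where $\rH^1(\cJ\cM)=0$, the spaces $\rH^0(\cJ\cM)$ form a vector bundle $W_2$. Every nonempty open subset of $W_2$ is irreducible and rational.

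\smallskip
\noindent\textbf{Step 2: The morphism.}
For $(s',\cJ,s)\in W_2$, the section $\Nrd(s)$ of $\cM^2$ vanishes on $\Delta$. If it is nonzero, its divisor is $\Delta+D'$ with $D'\sim D_0$, so $D'$ is a fiber of $t$. Let $Z\subset W_2$ be the open set where $\Nrd(s)\ne0$, where $s$ has no zero on $\Delta$, where $D'\cap\Delta=\emptyset$, and where $(D',s\cA|_{D'})$ is a point of $Y$.

Along $\Sigma$, the class of $ss'^{-1}$ modulo $\cP$ lies in $T$, because $\Nrd(s)/\Nrd(s')$ is a function of $t$. We obtain a morphism $Z\to Y\times T$.

\smallskip
\noindent\textbf{Step 3: The generic fiber.}
At a point of $Z$ over $(y,\mu)$, the function $\Nrd(s)/\Nrd(s')$ has divisor $D-D_0$ and takes the value $\Nm(\mu)$ on $\Sigma$. So it equals $f$, and $(s,s')\in\cZ$. The ideal $\cJ$ is determined by $s|_\Delta$.

Conversely, let $(s,s')\in\cZ$. Then $s'\in W_0$ and $\dv\Nrd(s)=\Delta+D$, with $\Delta\cap D=\emptyset$. By (ii), $s|_\Delta$ generates a minimal left ideal. Let $\cJ$ be its preimage. We claim that
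\[
\cJ\cM=\cI_y^{-1}s .
\]
Outside $D$, both sides equal $\cA s$, because $\Nrd(s)=\bar ss$. Near $D$, both equal $\cA\cM$, because $s$ generates $\cI_y\cM$. It follows that $\rH^1(\cJ\cM)\cong\rH^1(\cI_y^{-1})=0$. So $(s',\cJ,s)$ is a point of $Z$ over $(y,\mu)$.

The generic fiber is therefore $\cZ$. By Lemma \ref{lem:sections} it is nonempty, so $Z$ is irreducible and rational over $K$. Then $\cZ$ is irreducible as well, and it is rational over $F$ by the same lemma. Thus $Y\times T\times\mathbb A^l$ is rational for some $l$. Since $T$ is rational, $Y$ is stably rational. \qed

\section{The classification}

\subsection{Groups that fix no factor}

\begin{proposition}\label{prop:sufficient}
Let $G$ be $\langle\sigma\rangle$, or of Type I, or of Type II. If $X^G\ne\emptyset$ and \eqref{eq:I} holds, then the action is stably linearizable.
\end{proposition}

\begin{proof}
Let $V$ be a faithful representation, let $K=\C(V)^G$, and let $Y$ be the twist of $\cQ$ by $\C(V)/K$. By Proposition \ref{prop:bundle}, it suffices to show that $Y$ is stably rational.

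The lines in the fibers of $\cQ$ form a smooth $\PP^1$-fibration over the affine part of $E$. The group $G$ acts on this fibration, away from $t=b_0$ in the case of Type II. It acts on $E$ through the involution $w\mapsto-w$. After twisting we get a smooth conic fibration over the corresponding open subset of a curve
\[
B:\ w^2=\delta\,(t-b_0)P(t),\qquad\delta\in K^\times .
\]
Let $A$ be its quaternion algebra. A point of a smooth quadric surface amounts to a line in each ruling. So the generic fiber of $Y$ is the Weil restriction of the conic of $A$. We verify the hypotheses of Theorem \ref{thm:D}.

(a) By construction $R\subset\Sigma\cup\{(b_0,0)\}$. Over $\C(V)^\sigma$ the twist is given by $q_+\perp dq_-$, with $d$ a nonsquare. There $B$ becomes $E$, and $A$ becomes $(d,t-b_0)$, which ramifies at both points over $\infty$. Hence $\Sigma\subset R$.

(b) By Proposition \ref{prop:bundle}, the fiber of $\cQ$ over a general $t_0\in\C$ contains a $G$-fixed point. It gives a $K$-point of the fiber of $Y$.

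(c) The same fixed bisection gives a point of the generic fiber of $Y$ over $K(r)$, where $r^2=t-b_0$. So $A$ is split by the double cover
\[
\pi\colon\widetilde B\to B,\qquad\widetilde B:\ z^2=\delta\,P(r^2+b_0).
\]
The map $\pi_*\colon\Jac(\widetilde B)\to\Jac(B)$ is the twist of $\pi_*\colon J\to E$ by $\pm1$. The section given by Lemma \ref{lem:genus2}(2) commutes with $-1$, so it yields a section $\psi$ over $K$. Let $o\in\widetilde B(K)$ be a Weierstrass point. Since $\widetilde B$ has a rational point, $\psi(\eta-\pi(o))$ is represented by a divisor $\Gamma$ over $K(B)$. Then $\pi_*(\Gamma+o)\sim\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Propositions \ref{prop:necessary}(1) and \ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $G$ satisfies the stated conditions. By Lemma \ref{lem:elements}(1), we may assume that its element acting as $(12)(34)$ is $\sigma=\epsilon_0$. As $G$ is an abelian $2$-group, Lemma \ref{lem:elements}(4) gives $G\subset\ker\chi$. If $|G|=4$, then $G\not\subset N$, and Type III is excluded by the condition on $X^G$. Moreover $X^G\ne\emptyset$, either by assumption or because $G$ is cyclic. So Proposition \ref{prop:sufficient} applies.

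Conversely, suppose that the action is stably linearizable. A subgroup of $\mathcal S_4$ without fixed points contains a double transposition, so we may assume that $(12)(34)\in\overline G$. Put $G'=G\cap\Aut'(X)$. By Lemma \ref{lem:elements}(1) and Proposition \ref{prop:Z4}, every element of $G'$ of $2$-power order acting as $(12)(34)$ is one of the $\epsilon_i$. Such an element exists; let it be $\sigma=\epsilon_0$.

By Lemma \ref{lem:elements}(3) and Proposition \ref{prop:V4}, no subgroup of order four of $N$ is stably linearizable. Hence $G'\cap N=\langle\sigma\rangle$. In particular $\sigma$ is the only involution of $G'$ acting as $(12)(34)$, so it is central in $G'$.

Condition \eqref{eq:I} holds by Proposition \ref{prop:necessary}(1). Lemmas \ref{lem:elements}(4) and \ref{lem:genus2}(3) then give $G'\subset\ker\chi$. So $G'$ is $\langle\sigma\rangle$ or one of the three types, and Type III is excluded by Proposition \ref{prop:necessary}(2). For Type I the fixed locus is finite, and it is nonempty because $G'$ is abelian. Thus $G'$ satisfies the stated conditions.

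Finally, $V_4$ centralizes $(12)(34)$, so $\overline G\cap V_4=\overline{G'}\cap V_4=\langle(12)(34)\rangle$. This subgroup is normal in $\overline G$. Hence $G=G'$.
\end{proof}

\subsection{Groups that fix a factor}

The following observation completes the classification.

\begin{proposition}\label{prop:fixed}
Suppose that $G$ fixes the fourth factor. The action is stably linearizable if and only if, for $i=1,2,3$, the action on the $i$-th factor of its stabilizer $G_i$ lifts to a linear representation.
\end{proposition}

\begin{proof}
The threefold $X$ is $G$-birational to $(\PP^1)^3$. If the actions lift, then the twist of $(\PP^1)^3$ is a product of Weil restrictions of $\PP^1$, so it is rational. Conversely, on a stably linearizable $G_i$-variety every invariant line bundle admits a linearization, by the invariance of the Amitsur group \cite{KT}. Apply this to the pullback of $\cO(1)$ from the $i$-th factor.
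\end{proof}

\subsection{The stably linearizable locus}

\begin{example}\label{ex:three}
Take $a=(0,1,6,15)$, so that $P=(t-1)(t-36)(t-225)$. At $t=-27$ we have $P=-444528$, $P'=24696$ and $P''=-686$. Hence $2PP''=P'^2$ there, and the two points of $C$ over $-27$ have order three. By V\'elu's formula, the quotient by them acts on the coordinate $t$ as
\[
\rho(t)=t+\frac{49392}{t+27}-\frac{1778112}{(t+27)^2}.
\]
The values of $\rho$ at $1,36,225$ are $-503,372,393$, that is, $\rho(b_j)=397-900/b_j$. The substitution $t\mapsto397-900/t$ therefore identifies $E$ with the quotient. So \eqref{eq:I} holds, with an isogeny of degree three.

By Theorem \ref{thm:C}, the involution $\sigma$ on this threefold is stably linearizable. So is its square root $(x,y)\mapsto((-y_0,y_1,y_2,y_3),x)$, which permutes the four factors transitively.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The Legendre parameters of $C$ and $E$, with their marked points of order two, are
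\[
\lambda_C=\frac{b_3-b_1}{b_2-b_1},\qquad\lambda_E=\lambda_C\,\frac{b_2-b_0}{b_3-b_0}.
\]
The map $a\mapsto(\lambda_C,\lambda_E)$ is dominant. Condition \eqref{eq:I} says that the image of $a$ lies on one of countably many modular curves. In terms of periods, these curves contain all pairs $(\tau,(l\tau+2m)/n)$ with $m\in\Z$ and $l,n$ odd and positive. Such pairs are dense in the product of two upper half-planes. This proves the first assertion. The two explicit cases are Example \ref{ex:three} and Lemma \ref{lem:genus2}(3).
\end{proof}

\end{document}
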